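\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\OO{{\mathcal O}}
\def\CC{{\mathcal C}}
\def\E{{\mathcal E}}
\def\DD{{\mathcal D}}
\def\NN{{\mathcal N}}
\def\GG{{\mathbf G}}
\def\mat{{\mathsf E}}
\def\eps{\varepsilon}
\newcommand{\esp}{\underset{\eps_i=\pm1}{\mathbb E}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{A Short Proof of Strong Banach Property (T)\\ in Higher Rank over Non Archimedean Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lafforgue and Liao proved that a connected almost $F$-simple algebraic group of $F$-split rank $\geq2$ over a non archimedean local field $F$ has strong Banach property (T). We give a short proof, valid in every characteristic. The idempotent is the limit of the averaged powers of one diagonal element. The group elements which asymptotically fix these powers form a subgroup, and a single estimate, deduced directly from the definition of type, shows that this subgroup is cocompact.
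\end{abstract}

\tableofcontents

\section{Introduction}

Strong Banach property (T) was introduced by Lafforgue, who established it for $SL_3$ over a non archimedean local field $F$ \cite{laf-duke,laf-jta}. Liao \cite{liao} treated $Sp_4$ and deduced the property for all simple groups of higher rank over $F$. In this paper we give a simpler proof of the general result. We first recall the definitions, which come from \cite{laf-jta}.

\begin{defi}\label{type}
A class $\E$ of complex Banach spaces is of type $>1$ if there are $p\in(1,2]$ and $T\in\R_+$ such that
$$\Big(\esp\Big\|\sum_i\eps_i\xi_i\Big\|^2\Big)^{1/2}\leq T\Big(\sum_i\|\xi_i\|^p\Big)^{1/p}$$
for every $E\in\E$ and every finite family $(\xi_i)$ in $E$.
\end{defi}

A length on a locally compact group $G$ is a continuous function $\ell:G\to\R_+$ with $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\leq\ell(g)+\ell(h)$. We write $\E_{G,\ell}$ for the class of strongly continuous representations $(E,\pi)$ of $G$ with $E\in\E$ and $\|\pi(g)\|\leq e^{\ell(g)}$ for all $g$. Completing $C_c(G)$ for the norm
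$$\|f\|=\sup_{(E,\pi)\in\E_{G,\ell}}\|\pi(f)\|$$
gives a Banach algebra $\CC^\E_\ell(G)$.

\begin{defi}\label{strong}
The group $G$ has strong Banach property (T) if the following holds whenever $\ell$ is a length on $G$ and $\E$ is a class of type $>1$ stable under duality and complex conjugation. There is $s_0>0$ such that, for all $C>0$ and $s\in[0,s_0]$, the algebra $\CC^\E_{C+s\ell}(G)$ contains a real self-adjoint idempotent $P$ with $\pi(P)E=E^{\pi(G)}$ for every $(E,\pi)\in\E_{G,C+s\ell}$.
\end{defi}

\noindent{\bf Remark.} The stability assumptions serve to extend $f\mapsto\bar f$ and $f\mapsto f^*$ continuously to the completion (see the introduction of \cite{liao-notes}), and we use them for nothing else. For non reflexive $E$, the contragredient representation should be restricted to its continuous vectors. This is harmless, because adding to $\E$ the subquotients of its members preserves $p$ and $T$ and can only increase the norm.

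\begin{thm}[Lafforgue, Liao]\label{main}
Let $F$ be a non archimedean local field and $\GG$ a connected almost $F$-simple algebraic group of $F$-split rank $\geq2$. Then $\GG(F)$ has strong Banach property (T).
\end{thm}

\noindent{\bf Remark.} We obtain $P$ as the exponentially fast limit of a sequence of probability densities which does not depend on $\E$, $\ell$, $C$ or $s$. We do not try to optimize $s_0$. The applications to expanders and to fixed points of affine actions follow from the theorem as in \cite[section 1]{liao}.

\medskip
The proofs in \cite{laf-jta,liao} start from Bourgain's Hausdorff--Young inequality \cite{bourgain}. They compare neighbouring double cosets of a maximal compact subgroup and chain the comparisons along zig-zag paths in the Weyl chamber, first for spherical matrix coefficients and then for non spherical ones. The group $Sp_4$ in characteristic $2$ needs a separate proof, and a further quantitative argument leads from rank two to the general case. De la Salle's extension to lattices \cite{salle} also rests on analysis in the maximal compact subgroup and on moves in the Weyl chamber. So does Yao's recent theorem for $SL_3(\R)$ \cite{yao}.

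Our proof needs none of these steps. We fix a diagonal element $a$ and a compact open subgroup $K$, with Haar probability measure $e_K$. Let $H$ be the set of those $h$ for which $f(h-1)a^ne_K$ tends to $0$ at a prescribed exponential rate, for every test function $f$. It is a subgroup, and it obviously contains the elements contracted by $a^{-1}$. In rank two it is then enough to find two more elements of $H$, one for each negative simple root. A single estimate provides both. The group law of $H$ does the work of the zig-zag argument, and gives the convergence and the invariance of the limit together.

Several ingredients come from earlier work. The definition of $H$ is a quantitative form of Mautner's phenomenon. Lemma \ref{local} is a variant of Lafforgue's estimate \cite[lemma 3.2]{laf-jta}, and its proof gains a constant factor at each scale, as his fast Fourier transform does. Averaging over nilpotent groups generated by root subgroups, scale by scale, is the method of Oppenheim \cite{oppenheim} and of de Laat and de la Salle \cite{laat-salle} for isometric actions on uniformly convex spaces. Lemma \ref{riesz}, which replaces Bourgain's theorem, uses the classical comparison of lacunary sums with Rademacher averages by Riesz products (see Pisier \cite{pisier}). Squares are used in characteristic $2$ already in \cite[section 4]{liao}. All the estimates we need are proved below. We quote only standard facts on the structure of algebraic groups.

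In section \ref{sec-H} we define $H$ and state that it contains the image of $SL_3(F)$ or $Sp_4(F)$. Section \ref{sec-proof} proves this statement, and section \ref{sec-general} deduces theorem \ref{main} from it.

\section{Asymptotic invariance under $SL_3(F)$ and $Sp_4(F)$}\label{sec-H}

Let $\OO$ be the ring of integers of $F$, $\varpi$ a uniformizer, and $q$ the cardinality of $\OO/\varpi\OO$. Let $R$ be $SL_3(F)$ or $Sp_4(F)$, the latter being defined by the form
$$J=\begin{pmatrix}0&0&0&1\\0&0&1&0\\0&-1&0&0\\-1&0&0&0\end{pmatrix}.$$
Put $d(t)=\mathrm{diag}(t^2,1,t^{-2})$ in the first case and $d(t)=\mathrm{diag}(t^3,t,t^{-1},t^{-3})$ in the second.

In this section and the next, $G$ is a unimodular totally disconnected locally compact group, $K\subset G$ is a compact open subgroup, $\iota:R\to G$ is a continuous homomorphism, and
$$a=\iota\big(d(\varpi^{-1})\big).$$

Fix a length $\ell$ on $G$ and a class $\E$ of type $>1$. Choose an integer $m\geq1$ with $T^2m^{2/p-2}\leq1/16$. By definition \ref{type} and H\"older's inequality, every $E\in\E$ satisfies
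\begin{equation}\label{eq-type}
\esp\Big\|\sum_{i=1}^m\eps_i\xi_i\Big\|^2\leq\frac m{16}\sum_{i=1}^m\|\xi_i\|^2\qquad(\xi_1,\dots,\xi_m\in E).
\end{equation}
Put
$$\tau=\frac{\log2}{2m},\qquad s_0=\frac{\tau}{1+9\ell(a)},$$
and fix $C>0$ and $s\in[0,s_0]$.

We work in the convolution algebra of compactly supported measures on $G$. An element $g\in G$ stands for its Dirac mass, and $e_L$ is the Haar probability measure of a compact subgroup $L$. The seminorm
$$\|\mu\|=\sup_{(E,\pi)\in\E_{G,C+s\ell}}\|\pi(\mu)\|\leq\int_Ge^{C+s\ell}\,d|\mu|$$
is submultiplicative. Let $\DD$ be the space of locally constant compactly supported functions on $G$, viewed as measures. Define
\begin{align*}
\NN&=\{f\in\DD:\ \|fa^ne_K\|=O(e^{-\tau n})\text{ as }n\to+\infty\},\\
H&=\{h\in G:\ f(h-1)\in\NN\text{ for all }f\in\DD\}.
\end{align*}
Here and below, the constants in $O(\cdot)$ may depend on everything except $n$. Note that $\NN$ is a linear subspace of $\DD$.

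\begin{lem}\label{formal}
\begin{itemize}
\item[(i)] $H$ is a subgroup of $G$.
\item[(ii)] If $e_V(h-1)\in\NN$ for every compact open subgroup $V$, then $h\in H$.
\item[(iii)] If $a^{-n}ha^n\to1$ as $n\to+\infty$, then $h\in H$.
\end{itemize}
\end{lem}

\noindent{\bf Proof:} The space $\DD$ is stable under right translations, so (i) follows from
$$f(hh'-1)=fh(h'-1)+f(h-1),\qquad f(h^{-1}-1)=-fh^{-1}(h-1).$$
Every $f\in\DD$ equals $fe_V$ for some $V$, and then $\|f(h-1)a^ne_K\|\leq\|f\|\,\|e_V(h-1)a^ne_K\|$. This gives (ii). In (iii) we have $a^{-n}ha^n\in K$ for large $n$, hence $(h-1)a^ne_K=0$. \qed

\begin{thm}\label{rank-two}
The subgroup $H$ contains $\iota(R)$.
\end{thm}

\section{Proof of theorem \ref{rank-two}}\label{sec-proof}

We reduce the theorem to a proposition on one commutation relation, and then the proposition to a local estimate on a compact group.

\begin{defi}\label{admissible}
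A quadruple $(x,y,z,w)$ of continuous homomorphisms $(F,+)\to G$ is admissible if the groups $y(F),z(F),w(F)$ commute with one another, $w(F)$ commutes with $x(F)$, and for all $r,t\in F$
\begin{align}
y(t)\,x(r)&=x(r)\,y(t)\,z(rt)\,w(r^2t),\label{eq-yx}\\
a\,y(t)\,a^{-1}&=y(\varpi^{-2}t).\label{eq-ay}
\end{align}
\end{defi}

When $w$ is trivial, \eqref{eq-yx} is the relation of the Heisenberg group.

\begin{prop}\label{key}
If $(x,y,z,w)$ is admissible, then $z(1)\in H$.
\end{prop}

\noindent{\bf Proof of theorem \ref{rank-two} assuming proposition \ref{key}:} Denote the matrix units by $\mat_{ij}$. For $SL_3$ let $N_{ij}=\mat_{ij}$. For $Sp_4$ let
\begin{gather*}
N_{12}=\mat_{12}-\mat_{34},\qquad N_{21}=\mat_{21}-\mat_{43},\qquad N_{31}=\mat_{31}+\mat_{42},\\
N_{23}=\mat_{23},\qquad N_{32}=\mat_{32},\qquad N_{41}=\mat_{41}.
\end{gather*}
In both cases put $u_{ij}(t)=\iota(1+tN_{ij})$. The homomorphisms $u_{12}$ and $u_{23}$ correspond to the simple roots and satisfy \eqref{eq-ay}. So their images lie in $H$, by lemma \ref{formal} (iii).

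Multiplying matrices, one finds for $SL_3$
\begin{align*}
u_{31}(-r)\,u_{23}(t)\,u_{31}(r)&=u_{23}(t)\,u_{21}(rt),\\
u_{31}(r)\,u_{12}(t)\,u_{31}(-r)&=u_{12}(t)\,u_{32}(rt),
\end{align*}
and for $Sp_4$
\begin{align}
u_{31}(-r)\,u_{23}(t)\,u_{31}(r)&=u_{23}(t)\,u_{21}(rt)\,u_{41}(-r^2t),\nonumber\\
u_{31}(r)\,u_{12}(t)\,u_{31}(-r)&=u_{12}(t)\,u_{32}(2rt),\label{eq-two}\\
u_{41}(r)\,u_{12}(t)\,u_{41}(-r)&=u_{12}(t)\,u_{32}(rt^2)\,u_{31}(rt).\nonumber
\end{align}
These five identities give \eqref{eq-yx} for the five rows of the following table, in the same order.
$$\begin{array}{l|cccc}
&x(r)&y(t)&z(v)&w(v)\\ \hline
SL_3&u_{31}(r)&u_{23}(t)&u_{21}(v)&1\\
SL_3&u_{31}(-r)&u_{12}(t)&u_{32}(v)&1\\
Sp_4&u_{31}(r)&u_{23}(t)&u_{21}(v)&u_{41}(-v)\\
Sp_4,\ \mathrm{char}\,F\neq2&u_{31}(-r/2)&u_{12}(t)&u_{32}(v)&1\\
Sp_4,\ \mathrm{char}\,F=2&u_{41}(r^2)&u_{12}(t)&u_{32}(v^2)&u_{31}(v)
\end{array}$$
In the last row, $x$ and $z$ are homomorphisms because squaring is additive, and $y$ commutes with $w$ by \eqref{eq-two}. In every other commutation required by definition \ref{admissible}, either $w$ is trivial or the two matrices $N_{ij}$ involved have product zero in both orders. So each row is admissible, and proposition \ref{key} gives $u_{21}(1),u_{32}(1)\in H$.

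The element $u_{12}(1)u_{21}(1)^{-1}u_{12}(1)$ of $H$ conjugates $u_{12}(F)$ onto $u_{21}(F)$. Likewise $u_{23}(1)u_{32}(1)^{-1}u_{23}(1)$ conjugates $u_{23}(F)$ onto $u_{32}(F)$. Thus $H$ contains these four root groups, and they generate $\iota(R)$. \qed

We turn to proposition \ref{key}, and fix an admissible quadruple. Conjugating $y(v)$ by $x(1)$ and then by $x(r)$, and comparing with the conjugation by $x(1+r)$, we deduce from \eqref{eq-yx} that
\begin{equation}\label{eq-zx}
z(v)\,x(r)=x(r)\,z(v)\,w(2rv)\qquad(r,v\in F).
\end{equation}
For a homomorphism $\varphi:F\to G$ and $j\in\Z$, write $\varphi[j]=\varphi(\varpi^j\OO)$. Given integers $k\geq1$ and $n\geq k+m$, put
$$X=x[n],\qquad Y=y[k-2n],\qquad Z=z[k-n],\qquad W=w[k].$$
The scales are chosen so that the terms $w(r^2t)$ and $w(2rv)$ stay in $W$ when $r\in\varpi^n\OO$, $t\in\varpi^{k-2n}\OO$ and $v\in\varpi^{k-n}\OO$. By \eqref{eq-yx} and \eqref{eq-zx}, $X$ therefore normalizes the abelian group $YZW$, and $\Gamma=XYZW$ is a compact subgroup of $G$. It supports the measure
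$$\mu_n=e_X\,(z(1)-1)\,e_{z[k]}\,e_W\,e_Y.$$

\begin{lem}\label{local}
In any strongly continuous isometric representation of $\Gamma$ on a Banach space $E$ satisfying \eqref{eq-type}, the measure $\mu_n$ acts with norm at most
$$2q^{k+m}\,2^{-\lfloor(n-k)/m\rfloor}.$$
\end{lem}

\noindent{\bf Proof of proposition \ref{key} assuming lemma \ref{local}:} Let $V$ be a compact open subgroup. Choose $k\geq1$ such that $x[k],y[k],z[k],w[k]$ lie in $V\cap K$, and let $n\geq k+m$. Then $X$, $z[k]$ and $W$ lie in $V\cap K$, and $Y\subset a^nKa^{-n}$ by \eqref{eq-ay}. Since $z(1)$ commutes with $z[k]$ and $W$, it follows that
\begin{equation}\label{eq-factor}
e_V\,(z(1)-1)\,a^ne_K=e_V\,\mu_n\,a^ne_K.
\end{equation}

Taking $r=\varpi^n$ in \eqref{eq-yx} shows that $Z\subset YXYXW$. Hence
$$\Gamma\subset XYXYXW\subset Ka^nKa^{-n}Ka^nKa^{-n}K,$$
and so $M_n=\max_{\gamma\in\Gamma}e^{C+s\ell(\gamma)}$ is $O(e^{4s\ell(a)n})$.

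Given $(E,\pi)\in\E_{G,C+s\ell}$, define a new norm on $E$ by
$$\|\xi\|_\Gamma^2=\int_\Gamma\|\pi(\gamma)\xi\|^2\,de_\Gamma(\gamma).$$
It is $\Gamma$-invariant, and $M_n^{-1}\|\xi\|\leq\|\xi\|_\Gamma\leq M_n\|\xi\|$. Integrating \eqref{eq-type} over $\Gamma$ shows that the new norm satisfies \eqref{eq-type} too. Lemma \ref{local} therefore gives $\|\mu_n\|=O(M_n^2\,2^{-n/m})$. As $\|a^ne_K\|=O(e^{s\ell(a)n})$, equation \eqref{eq-factor} and the choice of $s_0$ yield
$$\|e_V(z(1)-1)a^ne_K\|=O\big(e^{9s\ell(a)n}\,e^{-2\tau n}\big)=O(e^{-\tau n}).$$
We conclude by lemma \ref{formal} (ii). \qed

The type inequality enters the proof of lemma \ref{local} only through the next lemma.

\begin{lem}\label{riesz}
Let $\rho$ be an isometric representation of a compact abelian group $B$ on a Banach space satisfying \eqref{eq-type}. Let $\chi_1,\dots,\chi_m$ be continuous characters of $B$. Suppose that for each $i$ there is a subgroup of $B$ on which $\chi_1,\dots,\chi_{i-1}$ are trivial and $\chi_i$ is not. If $\rho(t)\eta_i=\chi_i(t)\eta_i$ for all $t\in B$ and all $i$, then
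$$\Big\|\frac1m\sum_{i=1}^m\eta_i\Big\|\leq\frac12\max_i\|\eta_i\|.$$
\end{lem}

\noindent{\bf Proof:} For $\eps\in\{\pm1\}^m$ consider the Riesz product
$$\Pi_\eps=\prod_{i=1}^m(1+\eps_i\,\mathrm{Re}\,\chi_i)\geq0.$$
By hypothesis, no character $\chi_{i_1}^{\pm1}\cdots\chi_{i_l}^{\pm1}$ with $l\geq1$ and $i_1<\dots<i_l$ is trivial. So $\int_B\Pi_\eps=1$ for the Haar probability measure. The average of $\eps_i\Pi_\eps$ over $\eps$ is $\mathrm{Re}\,\chi_i$, and
$$c_i:=\int_B\chi_i\,\mathrm{Re}\,\chi_i=\frac12\Big(1+\int_B\chi_i^2\Big)\in\Big\{\frac12,1\Big\}.$$
Consequently
$$\sum_i\eta_i=\esp\int_B\Pi_\eps(t)\,\rho(t)\Big(\sum_i\eps_ic_i^{-1}\eta_i\Big)dt.$$
Since $\rho$ is isometric, \eqref{eq-type} gives
$$\Big\|\sum_i\eta_i\Big\|\leq\esp\Big\|\sum_i\eps_ic_i^{-1}\eta_i\Big\|\leq\Big(\frac m{16}\sum_i4\|\eta_i\|^2\Big)^{1/2}\leq\frac m2\max_i\|\eta_i\|.$$
\qed

\noindent{\bf Proof of lemma \ref{local}:} We omit the representation from the notation. Let $\xi\in E$ with $\|\xi\|\leq1$, and put $A=\varpi^{-m}\OO$, so that $z(A)\subset Z$. For each of the $q^{k+m}$ characters $\chi$ of $A/\varpi^k\OO$, let
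$$\xi_\chi=\int_A\overline{\chi(v)}\,z(v)\,e_We_Y\xi\,dv,$$
where $dv$ is the Haar probability measure of $A$. The vector $\xi_\chi$ has norm $\leq1$, is fixed by $Y$ and $W$, and satisfies $z(v)\xi_\chi=\chi(v)\xi_\chi$ for $v\in A$. The sum of the $\xi_\chi$ is $e_{z[k]}e_We_Y\xi$, so
$$\mu_n\xi=\sum_\chi(\chi(1)-1)\,e_X\xi_\chi.$$
It is thus enough to prove that
\begin{equation}\label{eq-goal}
\|e_X\xi_\chi\|\leq2^{-\lfloor(n-k)/m\rfloor}\qquad\text{when }\chi(1)\neq1.
\end{equation}

Fix such a $\chi$, and let $c$ be the least integer for which $\chi$ is trivial on $\varpi^c\OO$. Then $1\leq c\leq k$. For $j\leq2n-k$, let $E^{(j)}$ be the space of vectors $\eta$ which are fixed by $y[-j]$ and by $W$, and satisfy $z(v)\eta=\chi(v)\eta$ for $v\in A$.

\medskip
\noindent{\it Claim. If $n+m\leq j\leq2n-k$ and $\eta\in E^{(j)}$, there is $\eta'\in E^{(j-m)}$ with $e_X\eta'=e_X\eta$ and $\|\eta'\|\leq\frac12\|\eta\|$.}

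\medskip
For $1\leq i\leq m$ put $r_i=\varpi^{j+c-i}\in\varpi^n\OO$ and $\eta_i=x(r_i)\eta$. We take $\eta'=\frac1m\sum_i\eta_i$. Since $x(r_i)\in X$, we have $e_X\eta'=e_X\eta$.

Let $B=\varpi^{-j}\OO$. For $t\in B$ and $v\in A$, we have $r_it\in A$, while $r_i^2t$ and $2r_iv$ belong to $\varpi^k\OO$. So \eqref{eq-yx} and \eqref{eq-zx} give
$$y(t)\eta_i=\chi(r_it)\,\eta_i,\qquad z(v)\eta_i=\chi(v)\,\eta_i.$$
Moreover $\eta_i$ is fixed by $W$, which commutes with $X$. The character $\chi_i(t)=\chi(r_it)$ of $B$ is trivial on $\varpi^{i-j}\OO$ and non trivial on $\varpi^{i-1-j}\OO$. In particular each $\eta_i$ is fixed by $y[m-j]$, so $\eta'\in E^{(j-m)}$. Finally, lemma \ref{riesz} applies to the action of $B$ through $y$, with the subgroups $\varpi^{i-1-j}\OO$. It gives $\|\eta'\|\leq\frac12\|\eta\|$, and the claim is proved.

Starting from $\xi_\chi\in E^{(2n-k)}$, we can apply the claim $\lfloor(n-k)/m\rfloor$ times in succession. As $e_X$ has norm $\leq1$, this proves \eqref{eq-goal}. \qed

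\section{Passage to all simple groups of split rank at least two}\label{sec-general}

Let $\GG$ be as in theorem \ref{main}. The group $G=\GG(F)$ is locally compact, totally disconnected and unimodular. We use two results of Borel and Tits.

\begin{lem}[{\cite[theorem 7.2]{bt65}, \cite[proposition I.1.6.2]{mar}}]\label{subgroup}
There is a morphism of algebraic $F$-groups with finite kernel from $SL_3$ or $Sp_4$ to $\GG$.
\end{lem}

A non trivial $F$-cocharacter $\lambda$ of $\GG$ determines two opposite proper parabolic $F$-subgroups. The groups of $F$-points of their unipotent radicals are
$$U^\pm=\{g\in G:\ \lambda(t)^{\pm1}g\,\lambda(t)^{\mp1}\to1\text{ as }t\to0\}.$$

\begin{lem}[{\cite[6.2 and 6.14]{bt73}, \cite[I.1.5.4 and I.2.3.1]{mar}}]\label{plus}
The subgroup $G^+$ generated by $U^+$ and $U^-$ is closed and normal in $G$, and $G/G^+$ is compact.
\end{lem}

\noindent{\bf Proof of theorem \ref{main}:} Let $\iota:R\to G$ be given by lemma \ref{subgroup}. Fix a compact open subgroup $K$, and keep the notation of section \ref{sec-H}. In particular $s_0$ depends only on $a$, $\ell$ and $\E$, while $C>0$ and $s\in[0,s_0]$ are arbitrary. The cocharacter $\lambda=\iota\circ d$ is non trivial, and $a=\lambda(\varpi^{-1})$.

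We first show that $G^+\subset H$. Lemma \ref{formal} (iii) gives $U^+\subset H$. An antidiagonal matrix $\omega\in R$ conjugates $d(t)$ to $d(t)^{-1}$, so $U^-=\iota(\omega)U^+\iota(\omega)^{-1}$. Since $\iota(\omega)\in H$ by theorem \ref{rank-two}, we get $U^-\subset H$ as well.

It follows that $\NN$ contains every $f\in\DD$ whose image measure on $G/G^+$ is zero. Indeed, write $f$ as a finite sum $\sum_ic_i\,e_Vg_i$, with $V$ a compact open subgroup. The coefficients $c_i$ for which $g_i$ lies in a given double coset $VgG^+$ add up to zero. So $f$ is a linear combination of differences $e_Vgh-e_Vg=e_Vg(h-1)$ with $g\in G$ and $h\in G^+$, and these belong to $\NN$.

By lemma \ref{plus}, the open subgroup $KG^+$ has finite index in $G$. Let $b_1,\dots,b_N$ represent its left cosets, and put
$$\nu=\frac1N\sum_{i=1}^Nb_ie_K,\qquad P_n=\nu\,a^ne_K.$$
These are probability densities in $\DD$. The image of $\nu$ in $G/G^+$ is the Haar probability measure, so $(g-1)\nu\in\NN$ for every $g\in G$. Also $\nu(a-1)\in\NN$, because $a\in\iota(R)\subset H$. By the definition of $\NN$, these two facts say that
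$$\|(g-1)P_n\|=O(e^{-\tau n}),\qquad\|P_{n+1}-P_n\|=O(e^{-\tau n}).$$

By the second estimate, $P_n$ converges to a real element $P$ of $\CC^\E_{C+s\ell}(G)$. Let $(E,\pi)\in\E_{G,C+s\ell}$. By the first estimate, $\pi(g)\pi(P)=\pi(P)$ for all $g\in G$. On the other hand, $\pi(P)$ fixes every invariant vector, because each $\pi(P_n)$ does. Thus $\pi(P)E=E^{\pi(G)}$.

Since this holds for every $\pi$, we have $fP=\big(\int_Gf\big)P$ for all $f\in C_c(G)$. Taking $f=P_n$ and $f=P_n^*$ and passing to the limit gives $P^2=P$ and $P^*P=P$. The second equality shows that $P$ is self-adjoint. \qed

\end{document}
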